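\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\head}[1]{\section*{\large\textsf{#1}}}

\begin{document}

\begin{center}
{\Large\bf\textsf{How a Spinning Inflaton Generates Large-Scale Anisotropy}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\textsf{ABSTRACT}}
\medskip

McInnes has proposed that spacetime torsion produces a directed flux early in Inflation, and that this might account for anisotropy on the largest scales. In that argument the form of the torsion and its growth law are postulated, the metric is held isotropic, and the signal is not computed. Here we derive the mechanism from an action. We first show that no homogeneous, minimally coupled spinor or tensor field can support the proposed geometry. We then take the inflaton to be the rotation angle of a Cosserat medium, and solve \emph{all} of the Einstein-Cartan and matter equations, starting from an exactly isotropic geometry. The postulated form of the torsion now follows from the field equations. For every decreasing potential with slow-roll parameter $\delta\leq 1/10$, we prove, with the back-reaction included, that the flux peaks within $2\delta$ of $\frac13\ln4\approx0.46$ e-folds after the start. The flux permanently deforms the spatial metric, and it imprints a quadrupole on the spectrum of a light scalar field. We find both in closed form at leading order in $\delta$. The quadrupole falls off as the inverse square of the wavenumber, so it is concentrated on the largest scales.

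\head{1. Torsion vs. Isotropisation}

Inflation is very good at removing preferred directions. Under standard energy conditions, a positive cosmological constant drives the shear of an expanding homogeneous universe to zero, provided that the universe does not recollapse \cite{wald}. The reports of anisotropy surveyed in \cite{survey} remain disputed, but if they are confirmed they will need an explanation. The usual candidates are a shear left over from before Inflation \cite{kim,chen}, a vector field sustained by the inflaton \cite{wks}, or a fluid with a prescribed tilt \cite{sundell}.

Spin and torsion \cite{hehl} offer another possibility. Spinning fluids and spinor fields have both been considered as inflatons \cite{obukhov,watanabe}, though a spin density carried by conserved particles is rapidly diluted. McInnes \cite{mc1,mc2} pointed out that, if the spin density of the inflaton is \emph{not} diluted, then the spatial sections can acquire an ``extrinsic torsion'', which necessarily singles out a direction. In \cite{mc3} he showed, using the torsional Codazzi equation, that the product of the extrinsic and intrinsic torsions gives a flux along that direction. He estimated that the flux peaks between $0.69$ and $0.94$ late-time Hubble times after Inflation begins, and argued that it should leave a mark on superhorizon modes.

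That work is explicitly not a complete theory, and it leaves three questions open. First, it has no matter action: the form of the torsion and its time dependence are assumed, and only the constraint equations are used. Is there any matter which behaves in this way? Second, the metric is required to be of FRW form. What happens when it is allowed to respond to the flux? Third, what is the resulting signal?

Here we answer these questions in an explicit model. Its action has no preferred direction. The initial metric, torsion and second fundamental form are all exactly isotropic, and the axis is selected by a displacement of the inflaton, which may be arbitrarily small. The growth of the extrinsic torsion and the timing of the flux are established for the full nonlinear equations, in (\ref{growth}) and (\ref{window}). No energy condition or information about reheating is needed. The anisotropies of the metric and of the spectrum are given by (\ref{frozen}) and (\ref{quad}). These are results about homogeneous solutions and about test fields on them: we do not analyse the inhomogeneous fluctuations of the medium itself.

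We begin by asking what kind of matter could carry the flux.

\head{2. What the Flux Demands of the Inflaton}

We set $8\pi G=c=1$, use signature $(-,+,+,+)$, and follow \cite{mc3} in marking spacetime quantities with an asterisk. Let $\nabla^*$ be a metric connection with torsion $T^*$ and curvature $R^*$. Let $\xi=e_0$ be the unit normal to a spatial section $\Sigma$, and let $e_1,e_2,e_3$ be an orthonormal triad tangent to $\Sigma$. Repeated indices are summed.

The second fundamental form is $h_{ij}=g^*(\nabla^*_{e_i}\xi,e_j)$, and the \emph{extrinsic torsion} is $\varkappa_{ij}=h_{ij}-h_{ji}$. The \emph{intrinsic torsion} is $\check T_{kij}=g^*(e_k,T^*(e_i,e_j))$. The flux of \cite{mc3}, together with the contracted Codazzi equation proved there, is
\begin{equation}\label{codazzi}
\F_j\,=\,-g^*\big(\xi,R^*(e_j,e_i)e_i\big)\,=\,\nabla_jh_{ii}-\nabla_ih_{ji}-h_{ki}\check T_{kij},
\end{equation}
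where $\nabla$ is the induced connection.

Take $\Sigma=S^3=SU(2)$. Choose left-invariant vector fields $X_i$, orthonormal on the unit sphere, with $[X_i,X_j]=-2\varepsilon_{ijk}X_k$, and let $\sigma^i$ be the dual forms. In \cite{mc3} the spheres are round, with radius $a(t)$ and triad $X_i/a$, and it is assumed that
\begin{equation}\label{postulate}
T^*(\xi,\,\cdot\,)=0,\qquad \check T_{ijk}=\frac2a\,\varepsilon_{ijk},\qquad \varkappa_{ij}=\kappa(t)\,\varepsilon_{ij3}.
\end{equation}
The triad is then parallel with respect to $\nabla$, and (\ref{codazzi}) gives $\F_3=-2\kappa/a$. It is further assumed there that $\kappa+2/a$ is constant, with $\kappa=0$ initially. This puts the peak of the flux at $\ln 2$ e-folds.

Now suppose that the matter is a collection $\Psi$ of spinor or tensor fields, with a minimally coupled Lagrangian $\mathcal L(\Psi,\nabla^*_a\Psi)$. Suppose that it is homogeneous, meaning that its components in this frame depend only on $t$. Put $\Pi=\partial\mathcal L/\partial(\nabla^*_0\Psi)$. The Einstein-Cartan Lagrangian is $\frac12\Scal^*+\mathcal L$, where $\Scal^*$ is the scalar curvature. Varying $e_0$ in the direction $e_j$, with the connection forms held fixed, gives\footnote{Thus $\F$ is, strictly, the canonical momentum density. The canonical tensor is not symmetric, and, contrary to a footnote in \cite{mc3}, its transposed component vanishes for the geometry (\ref{postulate}). Indeed the rotational connection forms are functions of $t$ times $dt$, and the boost forms have no $dt$ part, so $R^*(\xi,e_i)e_j$ is normal to $\Sigma$. We continue to call $\F$ ``the flux''.}
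\begin{equation}
\F_j=-\Pi\,\nabla^*_j\Psi .
\end{equation}
Since the triad is parallel within $\Sigma$, only the boost part of the connection contributes to the spatial derivative. That is, $\nabla^*_j\Psi=h_{ji}\mathsf b_i\Psi$, where the $\mathsf b_i$ are the boost generators. But $\Pi\,\mathsf b_i\Psi$ is the derivative of $\mathcal L$ with respect to the connection coefficient $g^*(\nabla^*_\xi\xi,e_i)$. The field equation for that coefficient makes it proportional to the trace of the intrinsic torsion (this is the $y$ equation of (\ref{scal}) below), and that trace is zero. So $\F=0$, and hence $\kappa=0$.

In short, \emph{no homogeneous, minimally coupled matter can support the geometry} (\ref{postulate}) \emph{with non-zero extrinsic torsion}. This excludes the homogeneous version of the spinor condensate suggested in \cite{mc3}. Related obstructions for Dirac fields in curved FRW geometries have long been known \cite{isham,challinor}.

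The argument also shows what is missing. Something must actually flow around the three-sphere, and it must be able to exchange angular momentum with the spin. In the laboratory this is the Einstein-de Haas effect: when the spins in a magnet align, its lattice recoils. We therefore give the inflaton a lattice.

\head{3. What a Spinning Inflaton Does to Spatial Torsion}

A Cosserat medium is a continuum whose elements can rotate independently of their displacement. Such media were among Cartan's motivations for torsion; see \cite{lazar}, where isotropic torsion is related to an isotropic torque stress. Our medium is built from fields familiar in the effective theory of relativistic media \cite{solid,zoology,media}.

$\bullet$ A \emph{clock}: a scalar with timelike gradient. Only its level sets $\Sigma$, with normal $\xi$, enter the action.

$\bullet$ A \emph{lattice}: a map $\Phi$ from spacetime to $SU(2)$, restricting to an orientation-preserving diffeomorphism on each $\Sigma$. Its velocity is the vector $v$ tangent to $\Sigma$ with $d\Phi(\xi+v)=0$.

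$\bullet$ An oriented orthonormal \emph{triad} $e_i$ tangent to $\Sigma$, now regarded as a physical field. Its angular velocity and twist are
\begin{equation}
w_i=\tfrac12\varepsilon_{ijk}\,g^*(\nabla^*_\xi e_j,e_k),\qquad q=\tfrac16\varepsilon_{ijk}\,g^*(\nabla^*_{e_i}e_j,e_k).
\end{equation}

The matrix of scalars $D_{ij}=(\Phi^*\sigma^i)(e_j)$, where $\Phi^*$ is the pull-back, compares the triad with the lattice. Let $Q\in SO(3)$ be the rotation in its polar decomposition, and write $\Tr Q=1+2\cos\vartheta$. \emph{The angle $\vartheta$ is the inflaton.} We take
\begin{equation}\label{action}
\mathcal L_{\rm total}=\tfrac12\Scal^*+s_iw_i-\frac{s_is_i}{2I}+\lambda q+\frac\mu2|v|^2-\frac\zeta2\,e_k(D_{ij})\,e_k(D_{ij})-V(\vartheta).
\end{equation}
Here $s_i$ is the spin density; eliminating it gives the usual rotational energy $\frac12I|w|^2$. The multiplier $\lambda$ makes the medium rigid against twisting. The constants $\mu>0$ and $\zeta\geq0$ are the inertia of the lattice and a gradient stiffness, and $V$ is a smooth function of $\Tr Q$. We assume that $0<I\leq2$, and define
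\begin{equation}
\gamma=\frac1I-\frac12\,\geq\,0 .
\end{equation}
The action is invariant under left multiplication of $\Phi$, and under right multiplication combined with the corresponding constant rotation of $e_i$ and $s_i$. So it prefers no point and no direction.

The connection can be found without any symmetry assumption. Let a circle denote Levi-Civita quantities, and let $C_{abc}=g^*(\nabla^*_{e_a}e_b-\nabla^\circ_{e_a}e_b,\,e_c)$ be the contortion. Up to a divergence, $\Scal^*-\Scal^\circ=C^{abc}C_{bac}-C^a{}_{ac}C_b{}^{bc}$. We write the 24 components as
\[
C_{i0j}=B_{ij},\qquad C_{ijk}=Z_{il}\varepsilon_{ljk},\qquad C_{0ij}=\varepsilon_{ijk}x_k,\qquad C_{00i}=y_i .
\]
Then, up to the same divergence,
\begin{equation}\label{scal}
\Scal^*-\Scal^\circ=(\Tr B)^2-\Tr B^2-(\Tr Z)^2+\Tr Z^2-2\varepsilon_{ijk}(B_{ij}x_k+Z_{ij}y_k).
\end{equation}
The matter sees the contortion only through $w=w^\circ+x$ and $q=q^\circ+\frac13\Tr Z$. Varying $x$ and $B$ gives $B_{ij}=\frac12\varepsilon_{ijk}s_k$ and $x=s/2$. Varying $y$, $Z$ and $\lambda$ gives $y=0$, $Z_{ij}=-q^\circ\delta_{ij}$ and $\lambda=-6q^\circ$. Since $g^*(T^*(e_a,e_b),e_c)=C_{abc}-C_{bac}$, we obtain
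\begin{equation}\label{torsion}
T^*(\xi,\,\cdot\,)=0,\qquad \check T_{ijk}=-2q^\circ\varepsilon_{ijk},\qquad \varkappa_{ij}=\varepsilon_{ijk}s_k .
\end{equation}
For the triad $X_i/a$ one has $q^\circ=-1/a$. \emph{Thus the form of the torsion postulated in} (\ref{postulate}), \emph{including the coefficient $2/a$, is a consequence of the field equations.} Substituting back, we are left with
\begin{equation}\label{effective}
\tfrac12\Scal^\circ-3(q^\circ)^2+s_iw^\circ_i-\frac\gamma2s_is_i+\frac\mu2|v|^2-\frac\zeta2\,e_k(D_{ij})\,e_k(D_{ij})-V(\vartheta).
\end{equation}

The state $Q=1$ is isotropic. Any other rotation has an axis, so a homogeneous displacement of the inflaton, however small, selects a direction. We call it $X_3$. The surviving symmetry is $SU(2)\times U(1)$: left translations, and right translations along $X_3$, each compensated by the internal symmetry. The most general invariant configuration has a clock depending only on $t$, and
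\begin{equation}
\begin{gathered}
g^*=-\mathcal N^2dt^2+a^2\big[(\sigma^1)^2+(\sigma^2)^2\big]+b^2(\sigma^3+\nu\,dt)^2,\qquad s_i=\kappa\,\delta_{i3},\\
e_1+ie_2=e^{-i\psi}\,\frac{X_1+iX_2}{a},\qquad e_3=\frac{X_3}{b},\qquad \Phi(t,p)=p\,\exp(-\chi X_3/2),
\end{gathered}
\end{equation}
where $p\in SU(2)$ and $\mathcal N,\nu,a,b,\kappa,\psi,\chi$ are functions of $t$. The group is compact, so any variation of this configuration can be averaged over it without changing the first variation of the action. It therefore suffices to vary these functions in order to satisfy \emph{all} of the field equations \cite{palais}.

From the commutators of the $X_i$ we find $\vartheta=\psi-\chi$ and
\begin{equation}\label{kinematics}
w^\circ_3=\frac{\dot\psi+2\nu}{\mathcal N},\qquad v_3=\frac{b(\dot\chi+2\nu)}{2\mathcal N},\qquad q^\circ=-\frac13\Big(\frac2b+\frac b{a^2}\Big).
\end{equation}
The spatial metric has scalar curvature $8/a^2-2b^2/a^4$. The matrix $D$ is constant on each $\Sigma$, so $\zeta$ drops out. Write $a=Ae^{-\beta/3}$ and $b=Ae^{2\beta/3}$, so that $A$ is the mean scale factor and $\beta=\ln(b/a)$ is the anisotropy of the metric. After an integration by parts, (\ref{effective}) reduces to
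\begin{equation}\label{reduced}
\mathcal NA^3\left[\frac1{\mathcal N^2}\Big(\frac{\dot\beta^2}3-\frac{3\dot A^2}{A^2}\Big)-\frac{U(\beta)}{A^2}+\kappa w_3^\circ-\frac\gamma2\kappa^2+\frac\mu2v_3^2-V\right],
\end{equation}
where $U(\beta)=\frac43\big(e^{4\beta/3}-e^{-2\beta/3}\big)^2$.

We vary (\ref{reduced}) and then choose the gauge $\mathcal N=1$, $\nu=0$. The $\nu$ equation is
\begin{equation}\label{recoil}
\mu v_3=-2\kappa/b .
\end{equation}
When $a=b$, the right side is exactly the flux of Section 2. \emph{The flux is the recoil of the lattice against the spin.} With $H=\dot A/A$, the other equations become
\begin{align}
3H^2&=V+\frac{\dot\beta^2}3+\frac U{A^2}+\frac{\gamma\kappa^2}2+\frac{2\kappa^2}{\mu b^2},\label{friedmann}\\
-\dot H&=\frac{\dot\beta^2}3+\frac U{3A^2}+\frac{\gamma\kappa^2}2+\frac{8\kappa^2}{3\mu b^2},\label{ray}\\
\dot\kappa+3H\kappa&=-V'(\vartheta),\qquad\dot\vartheta=\Big(\gamma+\frac4{\mu b^2}\Big)\kappa,\label{torque}\\
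\ddot\beta+3H\dot\beta+\frac{3U'(\beta)}{2A^2}&=\frac{4\kappa^2}{\mu b^2}.\label{shear}
\end{align}
The $\chi$ equation follows from (\ref{recoil}) and (\ref{torque}), and the constraint (\ref{friedmann}) is preserved by the evolution.\footnote{The canonical energy density is $\rho=V+\kappa^2/2I+\mu v_3^2/2$. For an FRW metric, (\ref{friedmann}) therefore reads $\rho=3H^2+\kappa^2/4$. This is the sign familiar from spin fluids \cite{trautman}. The opposite sign appears in \cite{mc3}, where $h_{ij}h_{ij}$ is used in the constraint; the Einstein-Cartan action gives $h_{ij}h_{ji}$, as one sees from (\ref{scal}).}

Equation (\ref{torque}) explains why the spin density survives: the potential exerts a torque which replaces what the expansion dilutes. For $\gamma>0$ and large $A$, the equations become those of an ordinary angular inflaton \cite{natural} with decay constant $\gamma^{-1/2}$. The extrinsic torsion is then the momentum of that inflaton per unit volume.

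\head{4. The Rise and Fall of the Flux}

We need the flux on a sphere which is no longer round. The Koszul formula and (\ref{torsion}) give $\nabla_{e_1}e_3=(q^\circ+b/a^2)e_2$ and $\nabla_{e_2}e_3=-(q^\circ+b/a^2)e_1$, while each $e_i$ is parallel along itself. Hence $\nabla_ih_{3i}=(q^\circ+b/a^2)\kappa$. Also $h_{ki}\check T_{ki3}=-2q^\circ\kappa$. So (\ref{codazzi}) gives $\F_1=\F_2=0$ and
\begin{equation}\label{flux}
\F_3=\kappa\Big(q^\circ-\frac b{a^2}\Big)=-\frac{2\kappa}{A}\cdot\frac{2e^{4\beta/3}+e^{-2\beta/3}}3 .
\end{equation}

We start Inflation with the medium at rest, on a round sphere of arbitrary radius:
\begin{equation}\label{data}
A=A_0,\qquad\beta=\dot\beta=\kappa=0,\qquad\vartheta=\vartheta_0,\qquad H=H_0=\sqrt{V(\vartheta_0)/3}.
\end{equation}
Suppose that $V>0$ and $V'<0$ on an interval $[\vartheta_0,\vartheta_1]\subset(0,\pi)$. Define
\begin{equation}
\alpha=-\frac{V'}V,\qquad M=\max_{[\vartheta_0,\vartheta_1]}\max\big\{\alpha^2,|\alpha'|\big\},\qquad\delta=M\Big(\gamma+\frac4{\mu A_0^2}\Big),
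\end{equation}
and let $\alpha_0=\alpha(\vartheta_0)$. By (\ref{torque}), the last bracket is the initial inverse inertia of $\vartheta$, so smallness of $\delta$ expresses the two usual slow-roll conditions. Let $N=\ln(A/A_0)$ count e-folds, and let $N_1\leq\infty$ be the value at which $\vartheta$ reaches $\vartheta_1$.

To see what to expect, set $\gamma=1/\mu=0$. Then $\vartheta$ and $H$ are constant, $\beta=0$, and $\kappa=\alpha_0H_0(1-e^{-3N})$. The flux is proportional to $e^{-N}-e^{-4N}$, which peaks at $N=\frac13\ln4$.

This behaviour persists in the full system. The following statements are proved in the Appendix. \emph{If $\delta\leq1/10$, the solution with data} (\ref{data}) \emph{exists for $0\leq N<N_1$, and throughout that range}
\begin{equation}\label{growth}
\left|\frac{\kappa}{\alpha H}-(1-e^{-3N})\right|\leq\delta\,(1-e^{-3N}),\qquad0\leq-\frac{\dot H}{H^2}\leq1.2\,\delta,\qquad|\beta|\leq1.9\,\delta .
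\end{equation}
\emph{Furthermore, $|\F_3|$ is strictly increasing for $N<\frac13\ln4-2\delta$ and strictly decreasing for $N>\frac13\ln4+2\delta$. So, if $N_1\geq1$, its maximum occurs at a value $N_{\max}$ with}
\begin{equation}\label{window}
\left|N_{\max}-\tfrac13\ln4\right|\leq2\delta,\qquad\text{and}\qquad|\F_3|_{\max}=\frac{3}{2^{5/3}}\,\frac{\alpha_0H_0}{A_0}\,\big(1+O(\delta)\big).
\end{equation}
\emph{The duration of this stage is bounded below by means of}
\begin{equation}\label{duration}
\vartheta-\vartheta_0\leq\sqrt M\left(1.1\,\gamma N+\frac3{\mu A_0^2}\right).
\end{equation}

There are three consequences.

$\bullet$ The flux always peaks early: $0.26<N_{\max}<0.67$ for all of these potentials and initial radii. This precedes the earliest time allowed in \cite{mc3}. The reason is that the field equations make $\kappa$ rise as $1-e^{-3N}$, rather than as the postulated $1-e^{-N}$.

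$\bullet$ The flux need not be small. Its peak is approximately $0.31\,\alpha_0/(A_0H_0)$ times the initial energy density, and a large $\mu$ keeps $\delta$ small for any value of $A_0H_0$, provided that $M\gamma$ is small.

$\bullet$ There can be enough Inflation. For example, let $V\propto1+\cos\vartheta$ and $\vartheta_1=\pi/2$, so that $M=1$. If $\gamma=1/100$, $\mu A_0^2\geq50$ and $0<\vartheta_0\leq0.8$, then $\delta\leq0.09$, and (\ref{duration}) gives $N_1>60$. If instead $\gamma=0$, then $N_1=\infty$, and the energy and spin densities tend to non-zero constants, as envisaged in \cite{mc3}.

\head{5. The Flux-Induced Anisotropy}

The right side of (\ref{shear}) is positive as soon as $\kappa\neq0$; when $\beta=0$ it equals $\F_3^2/\mu$. So the metric cannot remain isotropic. There is, however, a restoring force, and we must ask whether any deformation survives once the flux has died away.

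Define
\begin{equation}
\Delta=\frac{4\alpha_0^2}{\mu A_0^2}\leq\delta,\qquad\eta_0=\frac1{A_0H_0},\qquad\eta=\eta_0e^{-N}.
\end{equation}
By (\ref{window}), $\Delta\approx4.5\,|\F_3|^2_{\max}/(\mu H_0^2)$, so $\Delta$ measures the square of the peak flux. The Appendix shows that $\beta=\beta_0+O(\delta\Delta)$ uniformly on $0\leq N<N_1$, with a constant depending only on an upper bound for $\eta_0$. Here $\beta_0(\eta)$ solves
\begin{equation}\label{linear}
\beta_0''-\frac2\eta\beta_0'+16\beta_0=\frac\Delta{\eta_0^2}\Big(1-\frac{\eta^3}{\eta_0^3}\Big)^2,\qquad\beta_0(\eta_0)=\beta_0'(\eta_0)=0 .
\end{equation}

Put $\Gamma=\beta_0'/\eta$. The left side of (\ref{linear}) is then $\eta\Gamma'-\Gamma+16\beta_0$, and differentiation gives a forced oscillator:
\begin{equation}\label{oscillator}
\Gamma''+16\Gamma=-\frac{6\Delta\,\eta}{\eta_0^5}\Big(1-\frac{\eta^3}{\eta_0^3}\Big),\qquad\Gamma(\eta_0)=\Gamma'(\eta_0)=0 .
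\end{equation}
In particular $\Gamma$ is smooth at $\eta=0$. Multiply (\ref{oscillator}) by $\sin(2k\eta)/2k$, for any $k>0$, and integrate by parts twice. The result is
\begin{equation}\label{transform}
(16-4k^2)\,S(k)+\Gamma(0)=-\frac\Delta{\eta_0^2}\,W(2k\eta_0),\qquad S(k)\equiv\int_0^{\eta_0}\Gamma\,\frac{\sin2k\eta}{2k}\,d\eta,
\end{equation}
where
\begin{equation}\label{W}
\begin{split}
W(z)&=\int_0^16x^2(1-x^3)\,\frac{\sin zx}{zx}\,dx\\
&=-\frac{18\sin z}{z^3}-\frac{72\cos z}{z^4}+\frac{144\sin z}{z^5}-\frac{144(1-\cos z)}{z^6}.
\end{split}
\end{equation}
The weight $6x^2(1-x^3)$ is non-negative and has integral one. Hence $W(z)<1$ for all $z>0$. Also $W(z)=1-3z^2/40+O(z^4)$ for small $z$.

Setting $k=2$ in (\ref{transform}) gives $\Gamma(0)=-\Delta W(4\eta_0)/\eta_0^2$. Equation (\ref{linear}) at $\eta=0$ then gives the late-time value
\begin{equation}\label{frozen}
\beta_0(0)=\Delta\,\frac{1-W(4\eta_0)}{16\,\eta_0^2}\;>\;0 .
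\end{equation}
Thus, for every initial radius and all sufficiently small $\delta$, \emph{the flux leaves space stretched along its axis for the rest of the slow-roll stage, however long that lasts}.

We now turn to the superhorizon modes. Let $\varphi$ be a massless, minimally coupled test scalar; such a field can supply the primordial perturbations, as in the curvaton scenario \cite{curvaton}. It does not couple to torsion, so it learns of the flux only through the metric.

The harmonics on $S^3$ can be chosen to diagonalise both $-X_iX_i$ and $-X_3^2$. The respective eigenvalues are $k^2=n(n+2)$ and $m^2$, where $n=1,2,\dots$ and $m=-n,-n+2,\dots,n$; we omit the constant mode. For large $n$, $m/k$ is the cosine of the angle between the wave vector and the axis. Each mode obeys, exactly,
\begin{equation}\label{mode}
\ddot\varphi+3H\dot\varphi+\frac{K^2}{A^2}\,\varphi=0,\qquad K^2=(k^2-m^2)e^{2\beta/3}+m^2e^{-4\beta/3}.
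\end{equation}
We choose the initial values of $\varphi$ and $d\varphi/d\eta$ to be those of the Bunch-Davies function
\begin{equation}
f_k(\eta)=\frac{H_0}{\sqrt{2k^3}}\,(1-ik\eta)\,e^{ik\eta}.
\end{equation}
These do not depend on $m$, so the initial state is exactly isotropic.

Let $P_{nm}=|\varphi|^2$ and $K_1=K$, both evaluated at $N_1$. Part of the dependence of $P_{nm}$ on $m$ is a mere relabelling, because modes with equal $k$ end up with unequal wavelengths. To remove it, let $\bar P(K_1)$ be the final power obtained from (\ref{mode}) with the same $A(t)$, with $K$ held at $K_1$ throughout, and with initial data $f_{K_1}$. This is a spectrum depending only on the final wavelength. The statistical anisotropy is the departure of $P_{nm}/\bar P(K_1)$ from one.

As the Appendix shows, the leading part of this departure is linear in $\beta_0$ and may be computed with $H=H_0$. We can therefore add up the effects of small steps in $K$. Suppose that $K$ jumps from $k$ to $k+dK$ at time $\eta$. Afterwards the mode is a combination of $f_{k+dK}$ and its conjugate. To first order, the coefficient of the former has modulus one. Matching $\varphi$ and $\varphi'$ gives the coefficient of the latter:
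\begin{equation}
-\,\frac{f_k\,\partial_kf_k'-f_k'\,\partial_kf_k}{f_k\bar f_k'-f_k'\bar f_k}\,dK=-\Big(\frac12+\frac i{k\eta}\Big)e^{2ik\eta}\,\frac{dK}k .
\end{equation}
Since $f_k(0)$ is real, the fractional excess of the final power over $|f_{k+dK}(0)|^2$ is twice the real part of this expression. From (\ref{mode}), $dK/k=-(m^2/k^2-1/3)\,d\beta$ to first order. We sum the steps as $\eta$ decreases from $\eta_0$ to zero. For fixed $n$ and $\eta_0$, as $\delta\to0$ and $N_1\to\infty$, this yields
\begin{equation}\label{spectrum}
\frac{P_{nm}}{\bar P(K_1)}=1+\G(k)\Big(\frac{m^2}{k^2}-\frac13\Big)+O\big(\Delta(\delta+e^{-N_1})\big),
\end{equation}
with
\begin{equation}
\G(k)=\int_0^{\eta_0}\beta_0'(\eta)\Big(\frac{2\sin2k\eta}{k\eta}-\cos2k\eta\Big)d\eta=3S-k\frac{dS}{dk}.
\end{equation}
The anisotropy is thus a quadrupole of the kind introduced in \cite{acw}. We already know $S$ from (\ref{transform}), and so
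\begin{equation}\label{quad}
\G(k)=\frac\Delta{4\eta_0^2}\Big(3-k\frac d{dk}\Big)\left[\frac{W(2k\eta_0)-W(4\eta_0)}{k^2-4}\right].
\end{equation}
\emph{This is the imprint of the torsion-induced flux on superhorizon modes.}

Two limits make its meaning clear. If the initial sphere is much larger than the Hubble radius, then modes which start outside the horizon have a common quadrupole,
\begin{equation}
\G\approx-\frac9{40}\,\Delta\qquad(k\eta_0\ll1).
\end{equation}
The sign means that there is less power in wave vectors along the axis. At the other extreme, (\ref{W}) gives, for fixed $\eta_0$,
\begin{equation}\label{tail}
\G(k)=-\frac54\,W(4\eta_0)\,\frac\Delta{(k\eta_0)^2}+O(k^{-4})\qquad(k\to\infty).
\end{equation}
At leading order, $\Delta/(k\eta_0)^2$ is the value of $\F_3^2/(\mu H_0^2)$ when the mode leaves the horizon. So each of these modes records the square of the flux at its own horizon crossing.

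In summary, the quadrupole is concentrated on the largest scales, as was hoped in \cite{mc3}. Its $k^{-2}$ decay also distinguishes it from a relic Bianchi I shear, which gives $k^{-3}$, and from a relic vector field, which gives $k^{-4}$ \cite{chen}.

\head{6. Conclusion}

The idea that torsion might seed large-scale anisotropy through an early flux is due to McInnes. We have seen that it cannot be realised by the most obvious kind of matter, but that it is realised by an inflaton which is a relative rotation between a spinning triad and a lattice. In that setting the form of the torsion, the persistence of the spin density and the early peak of the flux all follow from one action. The flux then produces a lasting anisotropy in the metric, and a calculable one in a primordial spectrum.

Several limitations should be kept in mind. The action (\ref{action}) is an effective description, constructed for this purpose. We have not given it a microscopic origin, studied reheating, or established stability against perturbations which break the $SU(2)\times U(1)$ symmetry. The spectrum (\ref{spectrum}) is that of a test field in a specified initial state. Gravitational waves and the fluctuations of the medium can couple directly to the persistent spin density, and might be anisotropic on smaller scales as well.

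Nor do we claim to have explained any reported anomaly. In the range covered by our estimates, the large-scale value $9\Delta/40$ is at most about two percent. As in \cite{mc3}, it can be visible only if Inflation did not last much longer than the minimum required. If it did not, then (\ref{quad}) gives a definite angular pattern and scale dependence to look for.

\head{APPENDIX: Control of the Back-Reaction}

We first prove (\ref{growth}). A subscript $N$ denotes $d/dN$. Put
\[
\epsilon=-\frac{H_N}H,\qquad r=\frac\kappa{\alpha H},\qquad\bar r=1-e^{-3N},\qquad\Lambda=\gamma+\frac4{\mu b^2},\qquad Y=\sqrt{A^2\dot\beta^2+3U}.
\]
While $\vartheta\in[\vartheta_0,\vartheta_1]$, equations (\ref{friedmann}) and (\ref{ray}) give $\sqrt{V(\vartheta_1)/3}\leq H\leq H_0$, so $N$ is a good time coordinate. They also give
\begin{equation}\label{E}
E\equiv3-\frac V{H^2}=\frac{Y^2}{3A^2H^2}+\frac12\alpha^2r^2\Lambda,\qquad0\leq\epsilon\leq\frac43E .
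\end{equation}
Consider the largest initial subinterval of $[0,N_1)$ on which the solution exists and
\begin{equation}\label{boot}
|r|\leq1.1,\qquad|\beta|\leq0.2,\qquad\epsilon\leq0.15 .
\end{equation}
These hold strictly at $N=0$. Since $1.21\,e^{4/15}<1.6$, they imply
\begin{equation}\label{small}
Mr^2\Lambda\leq1.6\,\delta,\qquad\frac{4Mr^2}{\mu b^2}\leq1.6\,\delta\,e^{-2N},\qquad e^{0.85N}\leq\frac{AH}{A_0H_0}\leq e^N .
\end{equation}

Equation (\ref{shear}) gives
\[
\frac{d(Y^2)}{dt}=-4HA^2\dot\beta^2+\frac{8A^2\kappa^2\dot\beta}{\mu b^2}.
\]
As $A|\dot\beta|\leq Y$, we have, wherever $Y>0$,
\[
Y_N\leq AH\,\frac{4\alpha^2r^2}{\mu b^2}\leq1.6\,\delta\,A_0H_0\,e^{-N}.
\]
Since $Y$ vanishes initially, $Y\leq1.6\,\delta A_0H_0$. Using (\ref{E}), (\ref{small}) and $\delta\leq1/10$, we deduce that
\begin{equation}\label{bounds}
|\beta_N|\leq1.6\,\delta\,e^{-0.85N},\qquad|\beta|\leq1.9\,\delta,\qquad E\leq0.9\,\delta,\qquad\epsilon\leq1.2\,\delta .
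\end{equation}

Next, equations (\ref{torque}) can be written as $\vartheta_N=\alpha r\Lambda$ and
\begin{equation}
(r-\bar r)_N+3(r-\bar r)=-E+\epsilon r-\alpha'r^2\Lambda .
\end{equation}
At any zero of $r$ we have $r_N=3-E>0$, so $r\geq0$ and $\vartheta$ increases. The right side therefore lies between $-2.5\,\delta$ and $2.92\,\delta$. Integration gives $|r-\bar r|\leq0.98\,\delta\,\bar r$.

All three inequalities in (\ref{boot}) are thus strict, and the variables remain bounded on finite intervals of $N$. By continuity the subinterval is the whole of $[0,N_1)$. This proves (\ref{growth}). Integrating $\vartheta_N=\alpha r\Lambda$ gives (\ref{duration}), because $2.2\,e^{4/15}<3$. The same equation gives
\begin{equation}\label{drift}
|(\ln\alpha)_N|=|\alpha'|\,r\Lambda\leq1.5\,\delta .
\end{equation}

We next locate the peak. From (\ref{flux}) and (\ref{torque}),
\begin{equation}\label{slope}
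(\ln|\F_3|)_N=\frac{3-E}r-4+\frac{8e^{2\beta}-2}{6e^{2\beta}+3}\,\beta_N .
\end{equation}
For $|\beta|\leq0.2$ the coefficient of $\beta_N$ lies between $0$ and $5/6$, so the last term has magnitude at most $4\delta/3$. Hence (\ref{slope}) is positive when $\bar r<r_-$ and negative when $\bar r>r_+$, where
\[
r_-=\frac34\,\frac{1-0.3\,\delta}{(1+\delta)(1+\delta/3)},\qquad r_+=\frac34\,\frac1{(1-\delta)(1-\delta/3)}.
\]
At $N=\frac13\ln4\mp2\delta$ we have $\bar r=1-\frac14e^{\pm6\delta}$. On the one hand,
\[
1-\tfrac14e^{6\delta}\leq\tfrac34(1-2\delta)\leq r_- .
\]
On the other, $1-\frac14e^{-6\delta}-r_+$ is a concave function of $\delta$. It vanishes at $\delta=0$, and it is positive at $\delta=1/10$, where $1-\frac14e^{-0.6}>0.8627$ and $r_+<0.8621$. So it is non-negative in between. This proves the monotonicity statements and the first part of (\ref{window}). For $N\leq1$, (\ref{bounds}) and (\ref{drift}) show that
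\[
|\F_3|=\frac{2\alpha_0H_0}{A_0}\,(e^{-N}-e^{-4N})\,\big(1+O(\delta)\big),
\]
which gives the second part.

It remains to justify the error terms in Section 5. In terms of $u=\beta/\Delta$, equation (\ref{shear}) is exactly
\[
u_{NN}+(3-\epsilon)u_N=e^{-2N}\big(c_1\bar r^2-16\eta_0^2c_2u\big),
\]
where
\[
c_1=\Big(\frac{\alpha r}{\alpha_0\bar r}\Big)^2e^{-4\beta/3},\qquad c_2=\frac{H_0^2}{H^2}\,\frac{3U'(\beta)}{32\,\beta}.
\]
Since $3U'(\beta)/32\beta=1+O(\beta)$, the bounds above give $|c_i-1|\leq C\delta e^{N/2}$ for an absolute constant $C$. Now
\begin{equation}\label{volterra}
u(N)=\int_0^N\mathcal K(N,N')\,e^{-2N'}\big(c_1\bar r^2-16\eta_0^2c_2u\big)(N')\,dN',
\end{equation}
where
\[
\mathcal K(N,N')=\int_{N'}^N\exp\Big(-\int_{N'}^{N''}(3-\epsilon)\Big)\,dN''.
\]
This kernel is at most $1/(3-1.2\,\delta)$, and it differs from its $\epsilon=0$ value by $O(\delta)$, uniformly. The function $\beta_0/\Delta$ satisfies (\ref{volterra}) with $\epsilon=0$ and $c_1=c_2=1$. Since $e^{-3N'/2}$ is integrable, Gr\"onwall's inequality shows first that both functions are bounded, and then that their difference is $O(\delta)$, uniformly in $N$. That is, $\beta=\beta_0+O(\delta\Delta)$.

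Finally, the mode equation (\ref{mode}) is
\[
\varphi_{NN}+(3-\epsilon)\varphi_N=-\eta_0^2\,e^{-2N}(H_0/H)^2K^2\varphi .
\]
It is equivalent to an integral equation with the same kernel $\mathcal K$, and with a weight bounded by a constant times $e^{-3N/2}$. For fixed $n$ and $\eta_0$ its iteration series converges uniformly. So $\varphi(N_1)$ depends analytically on the initial data and on the bounded function $K^2(N)$, with derivatives bounded independently of $\delta$ and $N_1$. As $\delta\to0$ and $N_1\to\infty$, it tends to $f_k(0)\neq0$.

Because $K^2-k^2=O(\Delta)$, it follows that $P_{nm}/\bar P(K_1)-1$ is a bounded linear functional of $\beta$, plus $O(\Delta^2)$. In that functional, replacing $\beta$, $H$ and $\epsilon$ by $\beta_0$, $H_0$ and $0$ costs $O(\delta\Delta)$, by the estimates just used. Replacing $N_1$ by $\infty$ then costs $O(\Delta e^{-N_1})$. Since $\Delta\leq\delta$, this is the error stated in (\ref{spectrum}).

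\end{document}
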